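\documentclass[a4paper,USenglish]{lipics-v2019}

\usepackage{amsmath,amssymb,mathtools}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Baire}{\N^\N}
\newcommand{\J}{\mathsf{J}}
\newcommand{\JN}{\J\N}
\newcommand{\R}{\mathrel{\mathrm{R}}}
\newcommand{\ke}{\mathrm{ke}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\sg}{\mathsf{sg}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\srch}{srch}
\DeclareMathOperator{\clk}{clk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\idx}{idx}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\val}{val}
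\DeclareMathOperator{\ans}{ans}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cut}[2]{\lfloor #1 \rfloor_{#2}}

\title{A normal form for total computable functionals of finite type}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A normal form for total computable functionals}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{System T, Kleene computability, monadic translation, bar recursion, majorizability}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
We characterize the total functionals on the full set-theoretic type structure that are computable by Kleene's schemes S1--S9. At every finite type, they are exactly those definable in G\"odel's System~$\T$ from bar recursion on one primitive recursive well-founded tree together with Howard's modulus of extensionality. The modulus disappears under the Gentzen-style translation with Boolean continuations. It follows that every decidable predicate on an iterated power set of~$\N$ is definable by well-founded recursion alone, that Howard's majorizability theorem has a converse on these domains, and that totality of a Kleene index is a $\Pi^1_1$ property at every type.
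\end{abstract}

\section{Introduction}

Xu~\cite{xu20,xu26} derives the majorizability, continuity and bar-recursion properties of $\T$-definable functionals from a single translation modelled on Gentzen's negative translation. Such results say what a definable functional must look like. We study the converse question: which computable functionals can be written in a total language of this kind?

For functions $\Baire \to \N$ the answer is classical. The finite computations of a total algorithm form a well-founded tree, and recursion on this tree defines the function. From type~3 onwards this argument is unavailable, because computations are infinite and inputs may be discontinuous. Kleene~\cite[\S 8]{kleene} showed that his normal form theorem fails there: his primitive recursive schemes with minimization miss some total computable functionals. Well-founded recursion misses some too. It defines only majorizable functionals, whereas Howard's modulus of extensionality~$\ext$ is total, computable and not majorizable~\cite{howard}.

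We show that Howard's example is all that is missing. Write $\T_W$ for System~$\T$ with bar recursion on a primitive recursive well-founded tree~$W$.

\begin{theorem}
\label{thm:main}
For a total set-theoretic functional $\Phi$ of any finite type, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is Kleene computable.
\item $\Phi$ is definable in $\T_W+\ext$ for some $W$.
\item For some $W$, a closed term of $\T_W$ represents $\Phi$ under the Gentzen-style translation that replaces a number $n$ by $\lambda h.hn : (\N \to \mathbf{2}) \to \mathbf{2}$.
\end{enumerate}
\end{theorem}

In fact we obtain a normal form (Theorem~\ref{thm:nf}). One term for each type evaluates all total algorithms, and only the tree depends on the algorithm. The term runs the algorithm against a well-founded clock. If the clock runs out, then the run has exposed a discontinuity, and the discontinuity supplies enough power to finish the computation by a second recursion. Section~\ref{sec:app} gives applications, and Section~\ref{sec:sharp} shows that neither the tree nor $\ext$ can be dispensed with.

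The closest earlier results concern recursion in a \emph{fixed} functional~$F$. Feferman characterized the functions computable in a type-2 object by infinite terms in the style of Tait~\cite{tait}. Schwichtenberg and Wainer~\cite{SW} report this result and study the problem of extending it to higher types; see also~\cite{wainer}. There the well-founded terms are generated relative to~$F$. Here one recursive tree serves for all inputs. In this respect Theorem~\ref{thm:main} is a higher-type form of Nerode's theorem that a reduction which is total on all set oracles is a truth-table reduction~\cite{nerode}. To our knowledge it is new at all type levels $\geq 3$.

Several ingredients are borrowed. The translation and its fundamental theorem are Xu's. Lemma~\ref{lm:last} adapts Grilliot's trick~\cite{grilliot} and the search methods of Kreisel and Escard\'o~\cite{escardo:kreisel,escardo:cont}. Section~\ref{sec:heights} combines Friedman's partial surjections~\cite{friedman} with the argument for $\Sigma^1_1$-boundedness~\cite{sacks}. The truncations of Section~\ref{sec:cert} are familiar from the density theorem for continuous functionals~\cite{LN}, and the clock uses the interleaving that reduces bar induction of type~1 to type~0~\cite{HK}. We reason in ZFC.

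\subsection{System T with general bar recursion}

We use System~$\T$ with products, interpreted in the full type structure, where $\sigma \to \tau$ is the set of all functions. We identify terms with their denotations. The \emph{pure types} are $\F_0 \eqdef \N$ and $\F_{j+1} \eqdef \F_j \to \N$. Pairs $\langle a,b\rangle$ and finite sequences $s:\N^*$ are coded bijectively by numbers, with $a \leq \langle a,b\rangle$. We write
\begin{itemize}
\item $|s|$ for length, $*$ for concatenation and $\nil$ for the empty sequence,
\item $[\varphi] \in \{0,1\}$ for the truth value of $\varphi$, and $\sg(n) \eqdef [n \neq 0]$,
\item $\zero$ for $\lambda n.0$, and $\nu f$ for the least $n$ with $fn \neq 0$, where $\nu\zero \eqdef \infty$.
\end{itemize}

A \emph{tree} is a prefix-closed subset of $\N^*$. In a well-founded tree $W$ the rank of a node is $\rk s \eqdef \sup\{\rk(s*n)+1 \mid s*n \in W\}$, and $\rk W \eqdef \rk \nil$. For primitive recursive well-founded $W$, the system $\T_W$ extends $\T$ with constants
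\[
\br_\sigma : (\N^* \to \sigma) \to (\N^* \to \sigma^\N \to \sigma) \to \N^* \to \sigma
\]
for all types $\sigma$, denoting the unique solutions of
\[
\br_\sigma(G,H,s) =
\begin{cases}
G(s) & \text{if } s \notin W\\
H(s,\lambda n.\br_\sigma(G,H,s*n)) & \text{if } s \in W.
\end{cases}
\]
This is the general bar recursion of Oliva and Steila~\cite{OS} for the complement of $W$. If $W \subseteq W'$, then $\T_{W'}$ defines the constants of $\T_W$ by testing $s \in W$ inside~$H$. So two trees can always be replaced by their union.

The \emph{modulus of extensionality} $\ext : \F_2 \to \Baire \to \N$ is given by
\[
\ext(Y,f) \eqdef
\begin{cases}
\nu f & \text{if } Yf \neq Y\zero\\
0 & \text{otherwise.}
\end{cases}
\]
It is interdefinable over $\T$ with the functional that finds the first difference of $f$ and $g$ whenever $Yf \neq Yg$.

\subsection{Kleene computability}
\label{sec:kleene}

A functional $\Phi:\F_k \to \N$ is \emph{computable} if there is an S1--S9 index $e$ with $\{e\}(x) = \Phi x$ for all $x:\F_k$. Every type is a $\T$-definable retract of a pure type, and computability at other types is defined through these retractions. We use the following standard facts~\cite{kleene,LN}.
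\begin{itemize}
\item The $\T$-definable functionals are computable.
\item Total computable functionals can be substituted into a computation without losing convergence or changing its value. In particular they are closed under application.
\item The recursion theorem holds.
\end{itemize}
The search in $\ext$ terminates whenever it is started, so $\ext$ is computable. The recursion theorem gives an index for $\br_\sigma$, which is total by induction on~$W$. Hence every closed term of $\T_W+\ext$ is computable, with an index obtained effectively from the term and a description of $W$. This is the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main}.

\section{A monadic translation of the modulus of extensionality}
\label{sec:trans}

We first recall Xu's translation and extend it to $\T_W$.

\begin{definition}[$\J$-translation]
A \emph{nucleus} is a type $\JN$ with terms $\eta:\N \to \JN$ and $\kappa:(\N \to \JN) \to \JN \to \JN$ of $\T$. The type $\sigma^\J$ results from $\sigma$ by replacing $\N$ with $\JN$. Applying $\kappa$ pointwise and componentwise gives $\ke_\sigma:(\N \to \sigma^\J) \to \JN \to \sigma^\J$. The translation $t \mapsto t^\J$ commutes with variables, abstraction, application, pairing and projections, and
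\[
\begin{gathered}
0^\J \eqdef \eta 0 \qquad \suc^\J \eqdef \kappa(\eta \circ \suc) \qquad
\rec_\sigma^\J \eqdef \lambda xf.\,\ke_\sigma(\rec_{\sigma^\J}(x,f \circ \eta))\\
\br_\sigma^\J \eqdef \lambda GH.\,\ke_\sigma\bigl(\br_{\sigma^\J}(G \circ \eta,\ \lambda sg.H(\eta s,\ke_\sigma g))\bigr).
\end{gathered}
\]
\end{definition}

A relation ${\R} \subseteq \N \times \JN$ extends to a relation between $\sigma$ and $\sigma^\J$. Functions are related if they send related arguments to related values, and pairs are related componentwise.

\begin{theorem}[Xu's fundamental theorem, for $\T_W$]
\label{thm:LR}
Suppose that
\[
\tag{$\dagger$}
\forall n\,(n \R \eta n) \qquad\text{and}\qquad
\forall f g\,\bigl(\forall n\,(fn \R gn) \to f \R \kappa g\bigr).
\]
Then $t \R t^\J$ for every closed term $t$ of $\T_W$.
\end{theorem}
\begin{proof}
For $\T$ this is \cite[Theorem~3]{xu20}, stated for denotations in~\cite{xu26}. Its proof is an induction on terms, and shows that the second half of ($\dagger$) holds for every $\ke_\sigma$. Only the constant $\br$ is new. Let $G \R G'$ and $H \R H'$, and put $B \eqdef \br(G' \circ \eta,\lambda sg.H'(\eta s,\ke\, g))$. We show $\br(G,H,s) \R Bs$ by induction on $W$. For $s \notin W$ it follows from $s \R \eta s$. For $s \in W$ the induction hypothesis gives $(\lambda n.\br(G,H,s*n)) \R \ke(\lambda n.B(s*n))$, and we apply $H \R H'$. Hence $\br(G,H) \R \ke(B)$.
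\end{proof}

We need two nuclei. The \emph{majorizability nucleus} of~\cite{xu20} has $\JN=\N$, $\eta n=n$ and $\kappa(g,n)=\max_{i \leq n} gi$, with base relation $\leq$. Its logical relation is Howard's majorizability, so each closed term of $\T_W$ has a majorant in $\T_W$. Unless stated otherwise, we use the \emph{Boolean continuation nucleus}
\[
\JN \eqdef (\N \to \N) \to \N \qquad \eta n \eqdef \lambda h.hn \qquad \kappa(g,w) \eqdef \lambda h.w(\lambda n.g(n,h))
\]
with the relation
\[
n \R w \quad\text{iff}\quad wh = hn \text{ for all } h:\N \to \{0,1\}.
\]
To check ($\dagger$), suppose $fm \R gm$ for all $m$, and $n \R w$. For Boolean-valued $h$ the function $\lambda m.g(m,h)=h \circ f$ is Boolean-valued, so $\kappa(g,w)(h)=h(fn)$. We say that $t$ \emph{represents} $\Phi$ if $\Phi \R t$. This is the meaning of clause~(3) of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lm:ext}
A closed term $\ext^\J$ of $\T$ represents $\ext$.
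\end{lemma}
\begin{proof}
Given $f$ and $h$, let $f_h(n)$ be $fn$ if $\nu f \leq n$ and $h(\nu f) \neq 0$, and $0$ otherwise. This needs only bounded search. Define in $\T$
\[
u(Y,f,h) \eqdef
\begin{cases}
h0 & \text{if } Yf = Y\zero\\
[Yf_h = Yf] & \text{otherwise.}
\end{cases}
\]
Let $h$ be Boolean-valued. In the second case $\nu f$ is finite, and $f_h$ is $f$ or $\zero$ according as $h(\nu f)$ is $1$ or $0$. So in both cases $u(Y,f,h)=h(\ext(Y,f))$. Put
\[
\ext^\J \eqdef \lambda Y'f'h.\ u^\J(Y',f',\kappa(\eta \circ h))(\sg).
\]
Suppose $Y \R Y'$ and $f \R f'$. Since $h \R \kappa(\eta \circ h)$, Theorem~\ref{thm:LR} gives $\ext^\J(Y',f',h)=\sg(u(Y,f,h))=h(\ext(Y,f))$.
\end{proof}

Van den Berg and Passmann~\cite{vdBP} interpret converse extensionality in $\T$ in another way, by equipping functionals with data that reflect apartness.

Next we record what $\ext$ can do. Call $Y:\F_2$ an \emph{extended sequence} if $Yf$ depends only on $\nu f$, and write $Y_{\nu f}$ for this value. A number $n$ is \emph{deviant} if $Y_n \neq Y_\infty$. Call $M:\F_2$ a \emph{searcher} if $\nu f \leq Mf$ for all $f \neq \zero$. Bounded search below a searcher gives Feferman's operator $\mu$, where $\mu f=\nu f$ for $f \neq \zero$ and $\mu\zero=0$. A searcher therefore makes number quantifiers definable in~$\T$.

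\begin{lemma}
\label{lm:last}
There are terms $\last:\F_2 \to \N$ and $\srch:\F_2 \to \F_2$ of $\T+\ext$ such that the following hold for every extended sequence $Y$.
\begin{enumerate}
\item If there is a greatest deviant number, it is $\last Y$.
\item If some deviant number exceeds $\last Y$, then $\srch Y$ is a searcher.
\end{enumerate}
Moreover, a term of $\T$ decides from $Y$ and $m$ whether some deviant number exceeds $m$.
\end{lemma}
\begin{proof}
Deviance is decidable in $\T$. Let $\chi$ be the characteristic function of any set of deviant numbers. That set is nonempty iff $Y\chi \neq Y\zero$, and then its least element is $\ext(Y,\chi)$. Taking the deviant numbers above $m$ proves the last assertion.

Consequently the set of deviant numbers with no deviant number above them is decidable in $\T$. Let $\last Y$ be $\ext(Y,\chi)$ for this set. This gives~(1).

Let $\srch(Y,f)$ be $\ext(Y,\chi)$ for the set of deviant $n$ with $\nu f \leq n$. Under the hypothesis of~(2), there are infinitely many deviant numbers by~(1). So this set is nonempty whenever $f \neq \zero$.
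\end{proof}

\begin{proposition}
\label{prop:trans}
A functional is definable in $\T_W+\ext$ iff a closed term of $\T_W$ represents it.
\end{proposition}
\begin{proof}
If $\Phi=t(\ext)$ with $t$ a closed term of $\T_W$, then $\Phi \R t^\J(\ext^\J)$.

Conversely, we define $\mathrm{up}:\sigma \to \sigma^\J$ and $\mathrm{down}:\sigma^\J \to \sigma$ in $\T+\ext$ such that $x \R \mathrm{up}(x)$, and $x \R y$ implies $\mathrm{down}(y)=x$. At the base type put
\[
\mathrm{up} \eqdef \eta \qquad \mathrm{down}(w) \eqdef \last\bigl(\lambda f.w(\lambda n.[\nu f \leq n])\bigr).
\]
If $a \R w$, then the deviant numbers of this extended sequence are $0,\dots,a$, so $\mathrm{down}(w)=a$. At function types put $\mathrm{up}(f) \eqdef \mathrm{up} \circ f \circ \mathrm{down}$ and $\mathrm{down}(g) \eqdef \mathrm{down} \circ g \circ \mathrm{up}$, and treat products componentwise. Both properties follow by induction on~$\sigma$. Thus $\Phi \R t$ implies $\Phi=\mathrm{down}(t)$.
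\end{proof}

\section{A normal form for total computations}
\label{sec:nf}

It remains to prove the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main}. By the retractions of Section~\ref{sec:kleene} it suffices to treat pure types, so it follows from the next theorem.

\begin{theorem}[Normal form]
\label{thm:nf}
For each $k$ there are a closed term $t_k:\N \to \F_k \to \N$, built from $\T$, $\br$ and $\ext$, and a uniformly primitive recursive family of trees $W_e$ such that
\begin{enumerate}
\item $\{e\}$ is total on $\F_k$ iff $W_e$ is well-founded, and
\item in that case $\{e\}(x)=t_k(e,x)$ for all $x:\F_k$, where $\br$ is bar recursion on $W_e$.
\end{enumerate}
\end{theorem}

We fix $k$ and $e$ for the rest of the section.

\subsection{Procedures}

To treat all oracle calls alike, put $\F_{-2} \eqdef \emptyset$ and $\F_{-1} \eqdef \{\emptyset\}$. Then $\F_{j+1}=\N^{\F_j}$ for all $j \geq -2$, where a number is identified with a function on the one-point set. In terms of $\T$, objects of type $-1$ are simply omitted.

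We use the usual reading of S1--S9 as sequential procedures~\cite[Chapter~6]{LN}. Each \emph{state} $q \in \N$ has a signature, which is a finite list of types between $-1$ and $k$. A state is of one of two kinds.
\begin{itemize}
\item A \emph{final} state has an output $\out q$.
\item A \emph{query} names a position $i$ of its signature, of some type $j \geq 0$. It has states $\nxt(q,r)$, for $r \in \N$, with the same signature. If $j \geq 1$, it also has a state $\arg q$ whose signature has an extra entry $j-2$.
\end{itemize}
All these data are primitive recursive in $q$. Whenever a query is under discussion, $i$ and $j$ denote its position and type.

A \emph{configuration} is a pair $(q,\vec x)$ with $\vec x$ a list of functionals matching the signature. Convergence is defined inductively. A final configuration converges to $\out q$. A query configuration converges to $n$ if there is $A:\F_{j-1}$ such that
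\begin{itemize}
\item $(\arg q,\vec x y)$ converges to $Ay$ for every $y:\F_{j-2}$, and
\item $(\nxt(q,x_iA),\vec x)$ converges to $n$.
\end{itemize}
If the first clause holds, we call $A$ the \emph{argument} and $x_iA$ the \emph{answer} of the configuration.

Kleene's schemes fit this format as follows. A state stores the current index, its argument list (numbers by value, functionals by position), and a stack of pending S4 and S5 calls. The schemes S7 and S8 are queries whose argument is started with an empty stack. A number in $\vec x$ is read by a query of type~$0$. All other steps change only the state; we perform them as queries to a dummy number and ignore the answer. An ill-formed index loops. This gives a state $q_0$, primitive recursive in $e$, such that $\{e\}(x) \simeq n$ iff $(q_0,ax)$ converges to $n$, for any dummy number~$a$. So $\{e\}$ is total iff all configurations with state $q_0$ converge.

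The \emph{successors} of a query configuration are all the $(\arg q,\vec x y)$, together with $(\nxt(q,x_iA),\vec x)$ if the argument $A$ exists. We write $c \succ c'$ if $c'$ is a successor of $c$. A configuration converges iff all its successors do. Hence every divergent configuration starts an infinite $\succ$-chain. Every convergent one has an ordinal \emph{height} $\hgt c \eqdef \sup\{\hgt c'+1 \mid c \succ c'\}$.

\subsection{Clocks}

A \emph{test system} assigns to each pair $(a,m)$ of numbers a condition on $w_0,\dots,w_a:\Baire$, decided uniformly by a Turing machine that halts on all oracles. A finite or infinite sequence $\vec w$ \emph{passes} if it satisfies all tests $(a,m)$ with $a$ below its length. For $\vec w$ of finite length $t$, let $\clk \vec w:\N^*$ be the sequence of length $t$ whose entry at $\langle a,b\rangle$ is $w_a(b)$. Appending a function to $\vec w$ appends one number to $\clk \vec w$.

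\begin{lemma}
\label{lm:clock}
From a test system one uniformly obtains a primitive recursive tree $U$ with the following properties.
\begin{enumerate}
\item If $\vec w$ has length $t$ and $\clk\vec w \notin U$, then $\vec w$ fails a test $(a,m)$ with $a,m<t$.
\item $U$ is well-founded iff no infinite sequence passes.
\end{enumerate}
\end{lemma}
\begin{proof}
Read the entry of $s$ at $\langle a,b\rangle$ as a value for $w_a(b)$. Put $s \in U$ unless some test $(a,m)$ with $a,m<|s|$ is refuted within $|s|$ steps using only these values. Then (1) is immediate. By~(1), an infinite sequence that passes yields an infinite branch. Conversely, an infinite branch determines all the values $w_a(b)$, and a failed test would be refuted on one of its finite prefixes.
\end{proof}

\subsection{Bounding the heights}
\label{sec:heights}

We first show that a total algorithm has computations of uniformly bounded height. For this we compare real computations with countable imitations of them.

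A \emph{model} $\mathcal M$ consists of countable sets $\mathcal M_j$, for $-2 \leq j \leq k$, and a partial function $v$ from configurations with entries in these sets to $\N$. We require that $\mathcal M_j=\F_j$ for $j \leq 0$, and that $\mathcal M_j$ is a nonempty subset of $\N^{\mathcal M_{j-1}}$ for $j \geq 1$. A query configuration $(q,\vec\xi)$ \emph{has argument} $\alpha$ if $\alpha=\lambda \zeta^{\mathcal M_{j-2}}.v(\arg q,\vec\xi\zeta)$ is total and lies in $\mathcal M_{j-1}$. Whenever $v(q,\vec\xi)$ is defined, we further require:
\begin{itemize}
\item if $q$ is final, then $v(q,\vec\xi)=\out q$;
\item if $q$ is a query, then $(q,\vec\xi)$ has an argument $\alpha$, and $v(q,\vec\xi)=v(\nxt(q,\xi_i\alpha),\vec\xi)$.
\end{itemize}
The successor relation $\succ_{\mathcal M}$ is defined as before, using this notion of argument. No well-foundedness is assumed.

\begin{lemma}
\label{lm:transfer}
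If $\{e\}$ is total, then no model has an infinite $\succ_{\mathcal M}$-chain starting in state $q_0$.
\end{lemma}
\begin{proof}
Define ${\sim} \subseteq \F_j \times \mathcal M_j$ by recursion on $j$: let $x \sim \xi$ iff $xA=\xi\alpha$ whenever $A \sim \alpha$. For $j \leq 0$ this is equality. By induction, each $x$ is related to at most one $\xi$, and each $\xi$ to at least one $x$. Indeed, if $x \sim \xi$ and $x \sim \xi'$, then $\xi$ and $\xi'$ agree at every $\alpha$, because $\alpha$ is related to some~$A$. Given $\xi$, we may put $xA \eqdef \xi\alpha$ if $A \sim \alpha$, and $xA \eqdef 0$ if there is no such $\alpha$.

Suppose that $\vec x \sim \vec\xi$ and that $(q,\vec x)$ converges to $n$. We prove the following by induction on the height.
\begin{enumerate}
\item If $v(q,\vec\xi)$ is defined, it equals $n$.
\item If $(q,\vec\xi) \succ_{\mathcal M} (q',\vec\xi')$, then $(q,\vec x) \succ (q',\vec x')$ for some $\vec x' \sim \vec\xi'$.
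\end{enumerate}
Final states are trivial. Let $(q,\vec x)$ be a query configuration with argument $A$. For a successor $(\arg q,\vec\xi\zeta)$, choose $y \sim \zeta$ and take $(\arg q,\vec x y)$. If $(q,\vec\xi)$ has an argument $\alpha$, then $A \sim \alpha$ by induction hypothesis~(1), and so $x_iA=\xi_i\alpha$. This gives~(2) for the remaining successor. The induction hypothesis for that successor gives~(1).

Every $\vec\xi$ is related to some $\vec x$. By~(2), an infinite chain from $(q_0,\vec\xi)$ would therefore give an infinite descending sequence of heights.
\end{proof}

\begin{lemma}
\label{lm:LS}
Every countable set $C$ of real configurations maps into some model by a map $c \mapsto \bar c$ that preserves states and successors.
\end{lemma}
\begin{proof}
Let $X_j \eqdef \F_j$ for $j \leq 0$. For $j \geq 1$, close off in $\omega$ steps to get nonempty countable sets $X_j \subseteq \F_j$ which contain all entries of configurations in $C$ and satisfy two conditions:
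\begin{itemize}
\item distinct elements of $X_j$ differ at some point of $X_{j-1}$;
\item if a query configuration with entries in these sets has an argument, then that argument also lies in them.
\end{itemize}
Put $\bar x \eqdef x$ for $j \leq 0$. For $x \in X_j$ with $j \geq 1$, put $\bar x(\bar A) \eqdef xA$ for $A \in X_{j-1}$. By induction and the first condition, $x \mapsto \bar x$ is well defined and injective. Let $\mathcal M_j$ be its image, and let $v(\bar c)=n$ iff $c$ converges to $n$. If $c$ has argument $A$, then $\bar c$ has argument $\bar A$ by the second condition, and $\bar x_i \bar A=x_iA$. Hence $\mathcal M$ is a model and successors are preserved.
\end{proof}

\begin{proposition}
\label{prop:V}
There is a tree $V$, primitive recursive uniformly in $e$, which is well-founded iff $\{e\}$ is total. In that case $\hgt(q_0,\vec x) \leq \rk V$ for all $\vec x$.
\end{proposition}
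\begin{proof}
Present a model by numbering its elements, with repetitions allowed, and tabulating application, $v$ and $\succ_{\mathcal M}$. Being such a presentation is an arithmetical condition on the tables. After adjoining Skolem functions it becomes a sequence of decidable conditions on one function $z:\Baire$. Consider the test system which says that
\begin{itemize}
\item $w_0$ satisfies these conditions,
\item $w_1(0)$ codes a configuration of the presented model with state $q_0$, and
\item $w_{a-1}(0) \succ_{\mathcal M} w_a(0)$ for $a \geq 2$.
\end{itemize}
Let $V$ be its tree. If $\{e\}$ is total, then $V$ is well-founded by Lemmas~\ref{lm:clock} and~\ref{lm:transfer}. Otherwise there is an infinite $\succ$-chain from state $q_0$, which Lemma~\ref{lm:LS} turns into an infinite sequence that passes.

Now let $\{e\}$ be total, let $c_0=(q_0,\vec x)$, and let $\beta \leq \hgt c_0$ be countable. There is a countable set $C$ of configurations within which $c_0$ has $\succ$-rank at least $\beta$. This holds for all convergent configurations by induction on $\beta$: for each $\gamma<\beta$ choose a successor of height at least $\gamma$, and take the union of the resulting sets. Let $z$ present the model that Lemma~\ref{lm:LS} gives for $C$. The map
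\[
(c_0 \succ \dots \succ c_n) \mapsto \clk(z,\bar c_0,\dots,\bar c_n),
\]
with fixed codes read as constant functions, sends chains in $C$ into $V$ and preserves proper extension. So $\beta \leq \rk V$. Since $\rk V+1$ is countable, we get $\hgt c_0 \leq \rk V$.
\end{proof}

\subsection{Certificates}
\label{sec:cert}

A bound on heights will suffice for evaluation once a searcher is available. Until then we need a second clock, which measures progress using only type-1 data.

For $n \in \N \cup \{\infty\}$, the \emph{truncation} $\cut{x}{n}$ is $x$ at type $-1$, and at types $j \geq 0$ it is
\[
\cut{x}{n} \eqdef \lambda A.\min(n,x\cut{A}{n}).
\]
By induction, $\cut{x}{\infty}=x$ and $\cut{\cut{x}{n}}{m}=\cut{x}{\min(m,n)}$. The map $(f,x) \mapsto \cut{x}{\nu f}$ is $\T$-definable, because $\min(\nu f,a)$ is found by bounded search. We call the truncations with $n<\infty$ \emph{finite}.

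For fixed $n<\infty$, the truncations at $n$ of type $j \geq 0$ are exactly the maps $A \mapsto \theta\cut{A}{n}$, where $\theta$ is a table from the finitely many truncations at $n$ of type $j-1$ to $\{0,\dots,n\}$. Order these tables lexicographically. Let $d^j_{\langle n,p\rangle}$ be the map given by the $p$-th table, or zero if there is none. This enumerates the finite elements of $\F_j$. The \emph{trace} of $x:\F_j$ is the function $\tr x \eqdef \lambda l.x(d^{j-1}_l)$. The table of $\cut{x}{n}$ can be read off the trace, so there is a term $\idx_j:\N \to \Baire \to \N$ of $\T$ with
\begin{equation}
\label{eq:idx}
d^j_{\idx_j(n,\tr x)}=\cut{x}{n}.
\end{equation}
At type $-1$ put $d_l \eqdef \emptyset$, $\tr\emptyset \eqdef \zero$ and $\idx(n,h) \eqdef \langle n,0\rangle$. By induction on $j$, both $\tr$ and $d^j$ are $\T$-definable: to evaluate $d^j_{\langle n,p\rangle}$ at $A$, look up $\idx_{j-1}(n,\tr A)$ in the table. We omit type indices from now on.

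Any function $h:\Baire$, whether or not it is a trace, determines a functional $\hat h:\F_j$ by
\[
\hat h(A) \eqdef \lim_n h(\idx(n,\tr A)).
\]
Here $\lim$ denotes the eventual value, or $0$ if there is none. At type $-1$ put $\hat h \eqdef \emptyset$. If $d=\cut{d}{m}$ with $m<\infty$, then $d\cut{A}{n}=dA$ for all $n \geq m$. So by~\eqref{eq:idx},
\begin{equation}
\label{eq:finite}
\widehat{\tr d}=d \qquad \text{for finite } d.
\end{equation}
For a list $\vec h$ of functions, we write $(q,\vec h)^\wedge$ for the configuration with state $q$ whose entries are the corresponding functionals $\hat h$.

A \emph{certificate} is a function $C:\N^* \to \N^3$. We write $C(\nil)=(\val C,\ans C,\thr C)$ and $C/l \eqdef \lambda\pi.C(l*\pi)$. The three numbers are intended to be the value of a configuration, the answer to its query, and a threshold beyond which truncating the argument does not affect that answer. The part $C/0$ describes the rest of the computation, and $C/(l+1)$ describes the computation of the argument at $d_l$.

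\begin{definition}[checks]
\label{def:check}
We define when \emph{check $(\pi,n)$ of $C$ holds at $(q,\vec h)$} by recursion on $\pi:\N^*$. If $q$ is final, it holds iff $\val C=\out q$. If $q$ is a query, there are three cases.
\begin{itemize}
\item $\pi=\nil$. It holds iff $n \leq \thr C$ or $h_i(\idx(n,g_C))=\ans C$, where $g_C \eqdef \lambda l.\val(C/(l+1))$.
\item $\pi=(l+1)*\pi'$. It holds iff $j=0$ or check $(\pi',n)$ of $C/(l+1)$ holds at $(\arg q,\vec h\,(\tr d_l))$.
\item $\pi=0*\pi'$. It holds iff $\val C=\val(C/0)$ and check $(\pi',n)$ of $C/0$ holds at $(\nxt(q,\ans C),\vec h)$.
\end{itemize}
The checks in the first two cases are the \emph{answer checks}.
\end{definition}

Each check is decidable relative to $C$ and $\vec h$. The answer checks involve neither $\val C$ nor~$C/0$.

\begin{lemma}
\label{lm:sound}
Suppose that $(q,\vec h)^\wedge$ converges.
\begin{enumerate}
\item If $q$ is a query and all answer checks of $C$ hold at $(q,\vec h)$, then its answer is $\ans C$.
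\item If all checks of $C$ hold at $(q,\vec h)$, then its value is $\val C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the height. Final states are trivial, so let $q$ be a query and let $A$ be the argument of $(q,\vec h)^\wedge$. Suppose $j \geq 1$. By~\eqref{eq:finite}, the configuration $(\arg q,\vec h\,(\tr d_l))^\wedge$ is a successor with value $A(d_l)$. So induction hypothesis~(2) gives $g_C=\tr A$. Thus $\idx(n,g_C)=\idx(n,\tr A)$, and this equation holds trivially if $j=0$. The checks $(\nil,n)$ now give $\hat h_i(A)=\ans C$, which is~(1). It follows that $(\nxt(q,\ans C),\vec h)^\wedge$ is a successor with the same value as $(q,\vec h)^\wedge$. The induction hypothesis for $C/0$ gives~(2).
\end{proof}

We now read a sequence $w_0,w_1,\dots$ of functions as a \emph{history} of a run, which leads through pairs $(q_a,\vec h_a)$. The function $w_0$ codes a list $\vec h_0$ for the signature of $q_0$. Each later function codes a move $\mathrm{enter}(h)$ or $\mathrm{resume}(C)$: its first value tells which, and its tail is $h$ or $C$. The move $w_{a+1}$ acts as follows.
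\begin{itemize}
\item $\mathrm{enter}(h)$ is legal if $q_a$ is a query of type $j \geq 1$. It leads to $(\arg q_a,\vec h_a h)$.
\item $\mathrm{resume}(C)$ is legal if $q_a$ is a query. It leads to $(\nxt(q_a,\ans C),\vec h_a)$.
\end{itemize}
Test $(a+1,\langle\pi,n\rangle)$ requires that the moves up to $w_{a+1}$ are legal. If $w_{a+1}=\mathrm{resume}(C)$ and $(\pi,n)$ is an answer check, it also requires this check of $C$ to hold at $(q_a,\vec h_a)$. The tests $(0,m)$ are trivial. Let $U$ be the tree of this test system.

\begin{lemma}
\label{lm:U}
If $\{e\}$ is total, then $U$ is well-founded.
\end{lemma}
\begin{proof}
Suppose that an infinite history passes. By totality $(q_0,\vec h_0)^\wedge$ converges. If $(q_a,\vec h_a)^\wedge$ converges, then $(q_{a+1},\vec h_{a+1})^\wedge$ is one of its successors. This is clear for an enter move, and follows from Lemma~\ref{lm:sound}(1) for a resume move. So the heights descend forever, which is impossible. Now apply Lemma~\ref{lm:clock}(2).
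\end{proof}

\subsection{The evaluator}

Let $W=W_e$ consist of all $u:\N^*$ that pointwise dominate some $s \in U \cup V$ of the same length. This is a tree, primitive recursive uniformly in $e$, and it contains $U$ and $V$. By K\"onig's lemma, an infinite branch of $W$ dominates an infinite branch of $U \cup V$, which lies in $U$ or in $V$. So Proposition~\ref{prop:V} and Lemma~\ref{lm:U} give Theorem~\ref{thm:nf}(1).

From now on $\{e\}$ is total. Call a configuration \emph{small} if it converges with height at most $\rk W$. All configurations with state $q_0$ are small, and so are the successors of small ones. In $\T$ we store $\vec x$ as an element of $\F_0^\N \times \dots \times \F_k^\N$, and we treat a query by cases on its type $j \leq k$.

\begin{lemma}
\label{lm:ev}
There is a term $\ev$ of $\T_W$ such that $\ev(M,c)$ is the value of $c$ whenever $M$ is a searcher and $c$ is small.
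\end{lemma}
\begin{proof}
The operator $\lim$ is $\T$-definable from a searcher $M$. Define $B(u,c)$ by bar recursion on~$u$. Put $B(u,c) \eqdef 0$ for $u \notin W$. For $u \in W$, let $B'(c) \eqdef \lim_n B(u*n,c)$ and put
\[
B(u,(q,\vec x)) \eqdef
\begin{cases}
\out q & \text{if $q$ is final}\\
B'\bigl(\nxt(q,\,x_i(\lambda y.B'(\arg q,\vec x y))),\ \vec x\bigr) & \text{if $q$ is a query.}
\end{cases}
\]
We show by induction on $u \in W$ that $B(u,c)$ is the value of $c$ whenever $c$ converges and $\hgt c \leq \rk u$. Let $c'$ be a successor of $c$. Then $\hgt c'<\rk u$, so $u*n \in W$ and $\hgt c' \leq \rk(u*n)$ for some $n$. As $W$ is closed under pointwise increase, the same holds for all larger~$n$. By the induction hypothesis $B'(c')$ is the value of $c'$. Hence $B(u,c)$ is the value of $c$. Take $\ev(M,c) \eqdef B(\nil,c)$.
\end{proof}

We come to the main construction. It returns a certificate along with the value. The certificate may be wrong, but each failed check comes with a searcher.

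\begin{lemma}
\label{lm:run}
There is a term $\run$ of $\T_W+\ext$ with the following property. Suppose that
\begin{enumerate}
\item $(q,\vec x)$ is small,
\item $\vec w$ is a finite history of legal moves leading to $(q,\tr\vec x)$, and $s=\clk\vec w$, and
\item $L:\N \to \N \to \F_2$ is such that $L(a,m)$ is a searcher whenever $\vec w$ fails test $(a,m)$.
\end{enumerate}
Then $\run(s,q,\vec x,\vec w,L)$ is a pair of a certificate $C$ and a family $K:\N^* \to \F_2$ such that
\begin{itemize}
\item $\val C$ is the value of $(q,\vec x)$, and
\item $K(\pi)$ is a searcher whenever some check $(\pi,n)$ of $C$ fails at $(q,\tr\vec x)$.
\end{itemize}
\end{lemma}
\begin{proof}
We define $\run(s)$ by bar recursion on $s$, as a function of its other arguments, and we verify the property by induction on $W$. We use the notation $K/l$ as for certificates. Each recursive call appends one move to $\vec w$, and is made at $s*n$, where $n$ is the last entry of the clock of the extended history. Under~(2), $s*n$ is that clock. We write a dot for this first argument.

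\medskip\noindent\emph{Case $s \notin W$.} Put $M \eqdef \lambda f.\max_{a,m<|s|}L(a,m)(f)$. Since $s \notin U$, Lemma~\ref{lm:clock}(1) and assumption~(3) show that $M$ is a searcher. Return
\[
C \eqdef \lambda\pi.\bigl(\ev(M,(q,\vec x)),0,0\bigr) \qquad K \eqdef \lambda\pi.M.
\]
The value is correct by Lemma~\ref{lm:ev}, and every $K(\pi)$ is a searcher.

\medskip\noindent\emph{Case $s \in W$ and $q$ final.} Return $C \eqdef \lambda\pi.(\out q,0,0)$ and the zero family. No check fails.

\medskip\noindent\emph{Case $s \in W$ and $q$ a query.} We proceed in three steps.
\begin{itemize}
\item \emph{Computing the argument.} For $y:\F_{j-2}$ let
\[
(C_y,K_y) \eqdef \run(\cdot,\ \arg q,\ \vec x y,\ \vec w*\mathrm{enter}(\tr y),\ L).
\]
The new move is legal and fails no test, so the induction hypothesis applies. Hence $A \eqdef \lambda y.\val C_y$ is the argument of $(q,\vec x)$, and $r \eqdef x_iA$ is its answer.

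\item \emph{Certifying the answer.} Let $Y \eqdef \lambda f.x_i\cut{A}{\nu f}$. This is an extended sequence with $Y_n=x_i\cut{A}{n}$ and $Y_\infty=r$. Define $C^\circ$ and $K^\circ$ by
\[
\begin{aligned}
C^\circ(\nil) &\eqdef (0,r,\last Y) &\qquad C^\circ/(l+1) &\eqdef C_{d_l}\\
K^\circ(\nil) &\eqdef \srch Y & K^\circ/(l+1) &\eqdef K_{d_l}.
\end{aligned}
\]
The parts $C^\circ/0$ and $K^\circ/0$ are zero, and so are the parts at $l+1$ if $j=0$.

We claim that $K^\circ(\pi)$ is a searcher whenever an answer check $(\pi,n)$ of $C^\circ$ fails at $(q,\tr\vec x)$. For $\pi=(l+1)*\pi'$ this is the induction hypothesis at $y=d_l$. For $\pi=\nil$, note that $g_{C^\circ}=\tr A$, so~\eqref{eq:idx} gives
\[
(\tr x_i)(\idx(n,g_{C^\circ}))=x_i\cut{A}{n}=Y_n.
\]
Failure of check $(\nil,n)$ thus means that $n$ is deviant and exceeds $\last Y$. Then $\srch Y$ is a searcher by Lemma~\ref{lm:last}(2).

\item \emph{Continuing.} Let $t$ be the length of $\vec w$. Let $L'$ agree with $L$, except that $L'(t,\langle\pi,n\rangle) \eqdef K^\circ(\pi)$. By the claim, the induction hypothesis applies to
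\[
(C',K') \eqdef \run(\cdot,\ \nxt(q,r),\ \vec x,\ \vec w*\mathrm{resume}(C^\circ),\ L').
\]
Return the pair $(C,K)$ that agrees with $(C^\circ,K^\circ)$, except that $\val C \eqdef \val C'$, $C/0 \eqdef C'$ and $K/0 \eqdef K'$.
\end{itemize}
The value is correct because $r$ is the answer. The answer checks of $C$ are those of $C^\circ$, so they are covered by the claim. A check $(0*\pi',n)$ of $C$ fails only if check $(\pi',n)$ of $C'$ fails at $(\nxt(q,r),\tr\vec x)$, and then $K'(\pi')$ is a searcher.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}(2)]
Given $x:\F_k$, let $\vec x \eqdef (0,x)$, and let $\vec w$ be the one-element history that codes $\tr\vec x$. It fails no test, so we may take $L$ to be zero. Let $t_k(e,x)$ be $\val C$, where $(C,K)=\run(\clk\vec w,q_0,\vec x,\vec w,L)$. By Lemma~\ref{lm:run} this is $\{e\}(x)$. The terms $\ev$ and $\run$ do not mention $e$, and they refer to $W$ only through the constants $\br$. So one term $t_k$ serves for all~$e$.
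\end{proof}

Together with Section~\ref{sec:kleene} and Proposition~\ref{prop:trans}, this proves Theorem~\ref{thm:main}.

\section{Applications of the normal form}
\label{sec:app}

\subsection{Totality}

The statement that $\{e\}$ is total on $\F_k$ quantifies over objects of type $k$. One might expect its complexity to grow with $k$, and its truth to depend on questions such as the continuum hypothesis. Neither happens.

\begin{corollary}
For every $k \geq 1$, the set of indices total on $\F_k$ is $\Pi^1_1$-complete. So totality is absolute for transitive models of ZFC. The computations of a total index have heights bounded by a single recursive ordinal.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:nf}(1). It is proved in ZFC, which gives absoluteness. For hardness, assign to a recursive tree the algorithm that retracts its input to a function $\alpha:\Baire$ and searches for a prefix of $\alpha$ outside the tree. It is total iff the tree is well-founded. The last assertion is Proposition~\ref{prop:V}.
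\end{proof}

\subsection{Majorizability}
\label{sec:maj}

Let $\Pw_0 \eqdef \N$ and $\Pw_{j+1} \eqdef \{0,1\}^{\Pw_j}$. We identify $\Pw_j$ with the image of the $\T$-definable idempotent $\rho_j$ on $\F_j$ given by
\[
\rho_0(n) \eqdef n \qquad \rho_{j+1}(x) \eqdef \sg \circ x \circ \rho_j.
\]
A functional on $\Pw_j$ is identified with its composite with $\rho_j$. On these domains, majorizability is the only obstruction to defining a computable functional by well-founded recursion.

\begin{theorem}
\label{thm:maj}
For $j \geq 1$ and $\Phi:\Baire \to \Pw_j \to \N$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is definable in $\T_W$ for some $W$.
\item $\Phi$ is computable and has a computable majorant.
\item $\Phi$ is computable, and there is a computable $b:\Baire \to \N$ with $\Phi(\alpha,X) \leq b\alpha$ for all $\alpha,X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The majorizability nucleus gives (1)$\Rightarrow$(2). For (2)$\Rightarrow$(3), note that $\alpha$ is majorized by $\lambda n.\max_{i \leq n}\alpha i$, and that every $X \in \Pw_j$ is majorized by the constant functional~$1$.

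Assume~(3). By Theorem~\ref{thm:main}, a closed term $t$ of some $\T_W$ represents $\Phi$. Consider the tree of all $s$ such that a fixed oracle machine for $b$ does not halt within $|s|$ steps using only $s$. It is well-founded, and bar recursion on it defines $b$ with the step $H(s,g) \eqdef \lambda\alpha.g(\alpha(|s|))(\alpha)$. After enlarging $W$ we may therefore assume that $b$ is definable in $\T_W$.

Next we define terms $I_j:\F_j \to \F_j^\J$ for $j \geq 0$, and $O_j:\F_j^\J \to \F_j$ for $j \geq 1$, in $\T$:
\[
\begin{gathered}
I_0 \eqdef \eta \qquad I_1(x) \eqdef \kappa(\eta \circ \sg \circ x) \qquad I_{j+2}(x) \eqdef \eta \circ \sg \circ x \circ O_{j+1}\\
O_{j+1}(x') \eqdef \lambda y.\,x'(I_jy)(\sg).
\end{gathered}
\]
By simultaneous induction, $\rho_jx \R I_jx$, and $x \R x'$ implies $O_jx'=\rho_jx$. For $I_0$ and $I_1$ this is ($\dagger$). If $y \R y'$, then $I_{j+2}(x)(y')=\eta(\sg(x(\rho_{j+1}y)))=\eta(\rho_{j+2}(x)(y))$. If $x \R x'$, then $x(\rho_jy) \R x'(I_jy)$, so $O_{j+1}(x')(y)=\sg(x(\rho_jy))$.

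Hence $\Phi(\alpha,x)$ is related to $w \eqdef t(\kappa(\eta \circ \alpha),I_jx)$, and
\[
\Phi(\alpha,x)=\sum_{i<b\alpha} w(\lambda n.[i<n]).
\]
The right-hand side is a term of $\T_W$.
\end{proof}

Taking $b=1$ gives the following.

\begin{corollary}
\label{cor:pred}
For $j \geq 1$, a subset of $\Pw_j$ is Kleene decidable iff its characteristic function is definable in $\T_W$ for some $W$.
\end{corollary}

\begin{remark}
Suppose that a closed term $Y$ of $\T$ bounds where branches leave $W$, in the sense that the prefix of $\alpha$ of length $Y\alpha$ is never in $W$. Then Spector's stopping condition for $Y$ fails at every node of $W$. By Schwichtenberg's theorem that bar recursion of type~$0$ with a $\T$-definable stopping functional is $\T$-definable~\cite{schwichtenberg,OS}, the constants $\br$ are definable in $\T$. If $W_e$ is such a tree, then $\{e\}$ is definable in $\T+\ext$, and in $\T$ itself when it is a predicate on~$\Pw_j$.
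\end{remark}

\section{Sharpness of the characterization}
\label{sec:sharp}

We close by showing that the restriction to power sets in Theorem~\ref{thm:maj} is needed, and that the trees cannot be bounded in rank.

\subsection{The modulus of extensionality}

\begin{proposition}
The computable functional
\[
\Psi(Z,Y,f) \eqdef \sg\bigl(Z(\lambda n.\ext(Yn,fn))\bigr)
\]
is majorized by the constant $1$, but is not definable in any $\T_W$.
\end{proposition}
\begin{proof}
Fix $W$. Consider the ternary logical relation $Q$ whose third component ranges only over $\T_W$-definable functionals, with $Q(a,a',b)$ iff $a=a' \leq b$ at the base type. The proof of Theorem~\ref{thm:LR} for the majorizability nucleus gives $Q(t,t,t^\J)$ for closed $t$, because every majorant constructed in it is definable from the given ones.

There are only countably many definable functions, so we can choose $\gamma:\Baire$ that is pointwise bounded by none of them. Put
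\[
f(n,m) \eqdef [m=\gamma n] \qquad Y(n,g) \eqdef \sg(g(\gamma n)) \qquad Zg \eqdef 0 \qquad Z'g \eqdef [g=\gamma].
\]
At type $\Baire$, the relation $Q(g,g',b)$ implies $g=g' \leq b$, and hence $g \neq \gamma$. So $Q(f,f,1)$, $Q(Y,Y,1)$ and $Q(Z,Z',1)$ hold, where $1$ denotes the constant functionals. If $\Psi$ were definable, we would get $\Psi(Z,Y,f)=\Psi(Z',Y,f)$. But $\ext(Yn,fn)=\gamma n$, so these values are $0$ and $1$.
\end{proof}

\subsection{The ranks of the trees}

Decidable subsets of $\Pw_1$ are given by finite truth tables. One level higher, the ranks needed are already cofinal in the recursive ordinals.

\begin{proposition}
For every recursive ordinal $\beta$ there is a decidable subset of $\Pw_2$ that is not definable in $\T_W+\ext$ for any $W$ with $\rk W \leq \beta$.
\end{proposition}
\begin{proof}
The descriptions of primitive recursive well-founded trees of rank at most $\beta$ form a hyperarithmetical set~\cite{sacks}. By Section~\ref{sec:kleene}, there is therefore a hyperarithmetical sequence $e_0,e_1,\dots$ of total indices that lists all functionals $\F_2 \to \N$ definable with such trees. Hyperarithmetical functions are computable from $\mu$~\cite{kleene}.

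Given $X \in \Pw_2$, form the extended sequence $Y \eqdef \lambda f.X(\lambda m.[\nu f \leq m])$. Decide by Lemma~\ref{lm:last} whether some deviant number exceeds $\last Y$. If not, output $0$. If so, $\srch Y$ provides $\mu$. Use it to find the least $n$ with $\{n\} \in X$, taking $n=0$ if there is none, and to compute $e_n$. Then output $[\{e_n\}(X)=0]$.

This algorithm is total. If $X$ consists of $\{n\}$ and all infinite sets, then every number is deviant, so the output differs from $\{e_n\}(X)$.
\end{proof}

Finally, our proof makes essential use of totality on discontinuous inputs, since Lemma~\ref{lm:U} applies the algorithm to arbitrary functionals $\hat h$. It does not cover algorithms that are total only on the continuous functionals, such as Spector's bar recursion with a variable stopping functional. Longley~\cite{longley} shows that this operator cannot be computed by any procedure whose nesting of calls is well-founded.

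\end{document}
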